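\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{definition}
\newtheorem*{dei}{Definition}
\newtheorem*{Rq}{\sc Remark}
\newtheorem*{Ex}{\sc Example}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Qo}{\mathcal{Q}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\boxtimes}
\newcommand{\ns}{\mathbin{\#}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator*{\Colim}{Colim}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
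\DeclareMathOperator{\Aut}{Aut}

\newenvironment{proo}{\begin{trivlist} \item{\sc {Proof.}}}
  {\hfill $\square$ \end{trivlist}}

\title[Free monoid and colimits of chains]{\bf Free monoid when the monoidal product
only preserves colimits of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the free monoid in any monoidal category with finite and sequential
colimits whose product preserves sequential colimits. This removes the hypothesis on
reflexive coequalizers from the theorems of Vallette and Lack; we show that their own
formula fails without it. The construction extends to chains of any regular length
$\kappa$, to monoidal $\infty$-categories and to algebras over reduced
$\infty$-operads. It alternates $\kappa$ times between products and colimits, and this
number is optimal, already for abelian categories. We also prove a conjecture of Lack
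and compute the free properad with divided symmetries.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The shape of a free monoid depends on which colimits the monoidal product preserves.
If it preserves countable coproducts, the free monoid is the sum of the tensor powers.
After the work of M. Barr \cite{Barr} on free monads, E. Dubuc \cite{Dubuc} replaced
this sum by the colimit of the tensor powers of a pointed object, and G.M. Kelly
\cite{Kelly} treated products which are cocontinuous on one side. The product which
defines properads is of none of these types. To deal with it, B. Vallette \cite{V}
gave a formula valid in abelian categories whose product preserves sequential colimits
and reflexive coequalizers. S. Lack \cite{Lack} then removed the abelian hypothesis,
keeping both conditions on the product. In $\infty$-categories, the formula with sums
is due to J. Lurie \cite{HA}, a version of Kelly's to L. Brantner, R. Campos and
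J. Nuiten \cite[Appendix B]{BCN}, and a version of Dubuc's is proved by M. Blans and
S. Linskens in \cite{BL}.\\

Reflexive coequalizers are a real restriction. They are not preserved by the properadic
product once it is defined with invariants in positive characteristic, nor by the
product which defines double categories. On the other hand, it is known that they play
no role in the mere \emph{existence} of free monoids in ordinary cocomplete categories.
This follows from the equational systems of M. Fiore and C.-K. Hur \cite{FH}, where one
builds a free non-associative structure and then forces the axioms by a second infinite
iteration; see also H.-E. Porst \cite{Porst}. Our subject is the explicit construction.\\

We attach to a pointed object $Y$ a sequence $W_0=I,\ W_1=Y,\ W_2,\ldots$, where $W_n$
is a finite colimit of products of the previous terms. It has a universal property
which needs no hypothesis on the product. \emph{Its colimit is the free monoid as soon
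as the product preserves sequential colimits} (Theorem~\ref{main}). Under the
hypotheses of Vallette and Lack, it agrees with their sequence term by term. The same
result holds for chains of any regular length $\kappa$, in $\infty$-categories, and for
algebras over any reduced $\infty$-operad (Theorem~\ref{maininf}). The device of passing
through a filtered monoid is already present in \cite{V,Lack} and in the work of
D. Bourn and J. Penon \cite{BP} (see also \cite{Kachour}). The point here is to
construct the \emph{free} filtered monoid, one level at a time, in the manner of
latching objects in Reedy theory.\\

One may hope for more: a formula without recursion, like Vallette's, or a theorem with
no hypothesis on the product. We prove that both are impossible, even for abelian
categories. For every $\kappa$, there is an example in which no construction
alternating fewer than $\kappa$ times between products and colimits gives the free
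monoid, and there is a cocomplete example with no free monoid (Theorem~\ref{depth}).
The formula of Vallette and Lack even fails for a product which preserves filtered
colimits and epimorphisms on both sides and reflexive coequalizers on one side
(Theorem~\ref{mild}). The same examples prove Lack's conjecture that his free monoids
need not be algebraically free.\\

The plan is the following. Sections 1 and 2 contain the conventions and the notion of
filtered monoid. The free monoid is constructed in Section 3, by elementary means.
Section 4 treats longer chains and $\infty$-categories. Section 5 gives the
counterexamples, and Section 6 the applications.

\section{Conventions}

Let $(\CA,\bx,I)$ be a monoidal category. We omit the associativity isomorphisms. The
product \emph{preserves} a type of colimit when all the functors $A\bx-$ and $-\bx A$
do. A \emph{$\kappa$-chain} is a diagram indexed by the ordinal $\kappa$, and a
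\emph{sequential colimit} is the colimit of an $\omega$-chain.

\begin{dei}[Pointed object]
A \emph{pointed object} is an object $Y$ with a map $y:I\to Y$. Monoids are pointed by
their unit. The \emph{free monoid} on $Y$ is the universal monoid receiving a pointed
map from $Y$.
\end{dei}

The free monoid on an unpointed object $V$ is the free monoid on $V_+:=I\sqcup V$. So it
is enough to consider pointed objects.

\begin{dei}[$Z_n$]
Consider the reflexive pair $Y\sqcup Y^{\bx2}\rightrightarrows Y^{\bx2}$ given by
$(y\bx Y,id)$ and $(Y\bx y,id)$. We denote by $\pi_n:Y^{\bx n}\to Z_n$ the joint
coequalizer of the pairs
$$Y^{\bx i}\bx(Y\sqcup Y^{\bx2})\bx Y^{\bx(n-i-2)}\rightrightarrows Y^{\bx n},
\qquad 0\le i\le n-2 .$$
Inserting $y$ at any place induces one and the same map $\iota:Z_{n-1}\to Z_n$
\cite[Section 3]{Lack}.
\end{dei}

\begin{thm}[Vallette \cite{V}, Lack \cite{Lack}]\label{VL}
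Suppose that $\CA$ has finite limits and countable colimits, and that the product
preserves sequential colimits and reflexive coequalizers. Then $\Colim_nZ_n$ is the free
monoid on $Y$.
\end{thm}

Vallette's theorem is the case where $\CA$ is abelian and $Y=V_+$. His objects
$\widetilde V_n$ are defined in the same way from a reflexive pair
$V\oplus Y^{\bx2}\rightrightarrows Y^{\bx2}$ with coequalizer $Z_2$. So
$\widetilde V_n=Z_n$ under the hypotheses of the theorem.

\section{Filtered monoids}

In this section, we define filtered monoids and pass from them to monoids.

\begin{dei}[Filtered monoid]
A \emph{filtered monoid} is a sequence $A_0=I,A_1,A_2,\ldots$ of objects with maps
$\iota:A_{n-1}\to A_n$ and $\mu_{p,q}:A_p\bx A_q\to A_{p+q}$, such that $\mu_{0,q}$ and
$\mu_{p,0}$ are the unit isomorphisms and such that, for $p,q,r\ge1$,
\begin{align}
&\mu_{p+q,r}(\mu_{p,q}\bx1)=\mu_{p,q+r}(1\bx\mu_{q,r})&&(p+q+r=n),
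\tag{$\mathrm{As}_n$}\\
&\mu_{p,q}(\iota\bx1)=\iota\mu_{p-1,q},\quad \mu_{p,q}(1\bx\iota)=\iota\mu_{p,q-1}
&&(p+q=n).\tag{$\mathrm{Nat}_n$}
\end{align}
A morphism is a sequence of maps $f_n$, with $f_0=id$, which commute with $\iota$ and
$\mu$.
\end{dei}

The maps $\iota$ need not be monomorphisms. When an index is $0$, those of the relations
which make sense are automatic. The object $A_1$ is pointed by $\iota$.

\begin{Ex}
A monoid $M$ gives the constant filtered monoid $\underline M=(I,M,M,\ldots)$.
\end{Ex}

\begin{pro}\label{colim}
Let $A$ be a filtered monoid with a colimit cocone $j_n:A_n\to F$. Suppose that
$j_n^{\bx k}:A_n^{\bx k}\to F^{\bx k}$ is a colimit cocone for $k=2$ and $k=3$. Then $F$
is a monoid, and composition with $j$ is a bijection from monoid morphisms $F\to M$ to
morphisms $A\to\underline M$.
\end{pro}

\begin{proo}
By (Nat), the maps $j_{2n}\mu_{n,n}$ form a cocone. They induce $\mu:F\bx F\to F$, and
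(Nat) again gives
$$\mu(j_p\bx j_q)=j_{p+q}\,\mu_{p,q}\qquad\text{for all }p,q\ge0.$$
Taking $p=0$ or $q=0$ shows that $j_0$ is a unit. By (As), the maps $\mu(\mu\bx1)$ and
$\mu(1\bx\mu)$ agree after composition with each $j_n^{\bx3}$, so they are equal.

Let $(M,\nu)$ be a monoid. A morphism $A\to\underline M$ is a cocone $g_n:A_n\to M$ such
that $g_0$ is the unit and $g_{p+q}\mu_{p,q}=\nu(g_p\bx g_q)$. For the corresponding map
$g:F\to M$, this says that $g$ preserves the unit and that $g\mu$ and $\nu(g\bx g)$ agree
after composition with all the $j_p\bx j_q$. The latter is equivalent to
$g\mu=\nu(g\bx g)$.
\end{proo}

\section{Construction of the free monoid}\label{construction}

In this section, $\CA$ is a monoidal category with finite colimits and $Y$ is a pointed
object. No hypothesis is made on the product until Theorem~\ref{main}.

\begin{dei}[$W_n$]
Put $W_0=I$, $W_1=Y$ and $\iota=y$. Let $n\ge2$, and suppose that the objects $W_m$ and
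the maps $\iota$, $\mu$ with target $W_m$ are defined for $m<n$. We define $W_n$ as the
coequalizer of
\begin{multline*}
\coprod_{p+q+r=n}W_p\bx W_q\bx W_r\ \sqcup
\coprod_{p+q=n}\big(W_{p-1}\bx W_q\ \sqcup\ W_p\bx W_{q-1}\big)\\
\rightrightarrows\ W_{n-1}\ \sqcup\coprod_{p+q=n}W_p\bx W_q .
\end{multline*}
Here $p,q,r\ge1$, and the two maps are the two sides of $(\mathrm{As}_n)$ and
$(\mathrm{Nat}_n)$, in which the maps with target $W_n$ are read as coproduct injections.
These injections induce $\iota:W_{n-1}\to W_n$ and $\mu_{p,q}:W_p\bx W_q\to W_n$.
\end{dei}

For instance, $W_2$ is the coequalizer of $y\bx Y$ and $Y\bx y$. In an abelian category,
$W_n$ is the cokernel of the difference of the two maps.

\begin{pro}\label{freefil}
The sequence $W$ is the free filtered monoid on $Y$: for every filtered monoid $A$, every
pointed map $f_1:Y\to A_1$ extends to a unique morphism $f:W\to A$.
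\end{pro}

\begin{proo}
The axioms hold in $W$ by construction. Let $n\ge 2$. Suppose that the maps $f_m$, $m<n$,
are defined and commute with the structure maps whose target has index less than $n$. The
map $f_n$ has to satisfy
$$f_n\,\iota=\iota f_{n-1}\qquad\text{and}\qquad
f_n\,\mu_{p,q}=\mu_{p,q}(f_p\bx f_q)\quad(p+q=n,\ p,q\ge1).$$
The right-hand sides define a map from $W_{n-1}\sqcup\coprod W_p\bx W_q$ to $A_n$. It
coequalizes the pair which defines $W_n$, by the induction hypothesis and by
$(\mathrm{As}_n)$ and $(\mathrm{Nat}_n)$ in $A$. So $f_n$ exists and is unique.
\end{proo}

\begin{dei}[$\F(Y)$]
We put $\F(Y):=\Colim_nW_n$ when this colimit exists.
\end{dei}

\begin{thm}[Free monoid]\label{main}
Let $\CA$ be a monoidal category with finite colimits and sequential colimits, whose
product preserves sequential colimits. Then $\F(Y)$ is the free monoid on the pointed
object $Y$, and $\F(V_+)$ is the free monoid on the object $V$.

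For a given $Y$, it is enough that $\F(Y)$ exist and that
$\F(Y)^{\bx k}=\Colim_nW_n^{\bx k}$ for $k=2,3$.
\end{thm}

\begin{proo}
The first hypothesis implies the second, since the diagonal of $\mathbb N^k$ is cofinal.
By Propositions~\ref{colim} and~\ref{freefil}, the object $\F(Y)$ is a monoid, and monoid
morphisms $\F(Y)\to M$ correspond to morphisms $W\to\underline M$, hence to pointed maps
$Y\to M$.
\end{proo}

The construction refines the one of Vallette and Lack.

\begin{pro}\label{compare}
Under the hypotheses of Theorem~\ref{VL}, the sequences $(W_n)$ and $(Z_n)$ are
isomorphic.
\end{pro}

\begin{proo}
It is shown in \cite[Section 4]{Lack} that the products of the maps $\pi_n$ are
epimorphisms and that there are maps $\mu_{p,q}:Z_p\bx Z_q\to Z_{p+q}$ with
$\mu_{p,q}(\pi_p\bx\pi_q)=\pi_{p+q}$. The relations (As) and (Nat) hold after composition
with these epimorphisms, so $Z$ is a filtered monoid.

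Let $A$ be a filtered monoid and $f_1:Y\to A_1$ a pointed map. Let
$h_n:Y^{\bx n}\to A_n$ be $f_1^{\bx n}$ followed by the iterated product. By
$(\mathrm{Nat}_2)$, the map $h_2$ coequalizes the pair which defines $Z_2$. By (As), the
map $h_n$ factors through $Y^{\bx i}\bx h_2\bx Y^{\bx(n-i-2)}$ for every $i$. Hence
$h_n=f_n\pi_n$ for a unique $f_n$. We have $h_{p+q}=\mu_{p,q}(h_p\bx h_q)$ and
$h_n(1\bx y)=\iota h_{n-1}$, so $f$ is a morphism. Any morphism extending $f_1$ satisfies
$f_n\pi_n=h_n$. Thus $Z$ has the universal property of Proposition~\ref{freefil}.
\end{proo}

\begin{Rq}
Theorem~\ref{main} also covers one-sided hypotheses like Kelly's. Suppose that all the
functors $-\bx A$ preserve connected colimits and that $Y\bx-$ preserves sequential
colimits. The objects $X$ such that $X\bx-$ preserves sequential colimits are then stable
under $\bx$ and under connected colimits. The diagram which defines $W_n$ is connected,
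so every $W_n$ is such an object, and the second hypothesis of the theorem follows.
\end{Rq}

\section{Longer chains and \texorpdfstring{$\infty$}{infinity}-categories}

In this section, we extend Theorem~\ref{main} to chains of any regular length and to
$\infty$-categories, in the language of \cite{HTT,HA}. Ordinary categories are a special
case.\\

We fix an infinite regular cardinal $\kappa$ and a small \emph{reduced} $\infty$-operad
$\Oo$: it has one color, and the spaces of operations $\Oo(0)$ and $\Oo(1)$ are
contractible. Examples are the associative operad and the operads $\mathbb E_n$,
$1\le n\le\infty$. Let $\CC$ be an $\Oo$-monoidal $\infty$-category with unit $I$. An
operation $\varphi\in\Oo(k)$ gives a functor $\varphi:\CC^k\to\CC$.

We denote by $\ns$ the natural (Hessenberg) sum of ordinals. It is associative,
commutative and strictly increasing in each variable, and the ordinals less than $\kappa$
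are stable under it.

\begin{dei}[Filtered algebras]
For $1\le\beta\le\kappa$, consider the ordinary colored operad whose colors are the
ordinals $1\le\alpha<\beta$, with one operation $(\alpha_1,\ldots,\alpha_k)\to\alpha$ if
$\alpha_1\ns\cdots\ns\alpha_k\le\alpha$ and none otherwise. We denote by $\Oo_{<\beta}$
its product with $\Oo$, and by $\Alg_{<\beta}(\CC)$ the $\infty$-category of
$\Oo_{<\beta}$-algebras in $\CC$, over $\Oo$. The index $\le\beta$ means $<\beta+1$.
\end{dei}

For the associative operad, an ordinary category and $\beta=\omega$, these are the
filtered monoids of Section 2.

\begin{dei}[$K_\beta$]
For $1\le\beta<\kappa$, we put
$K_\beta:=\Oo_{<\beta}^\otimes\times_{\Oo_{\le\beta}^\otimes}
(\Oo_{\le\beta}^{\otimes,\mathrm{act}})_{/\beta}$. Its objects are the tuples
$(\varphi;\alpha_1,\ldots,\alpha_k)$ with $\varphi\in\Oo(k)$, $1\le\alpha_i<\beta$ and
$\alpha_1\ns\cdots\ns\alpha_k\le\beta$. An algebra $A\in\Alg_{<\beta}(\CC)$ gives a
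diagram
$$K_\beta\to\CC,\qquad(\varphi;\alpha_1,\ldots,\alpha_k)\mapsto
\varphi(A_{\alpha_1},\ldots,A_{\alpha_k}).$$
\end{dei}

We enlarge the universe so that $\CC$ is small, and we use the following results of
\cite{HA}.
\begin{enumerate}
\item[(L1)] The $\infty$-category $\CD$ of presheaves on $\CC$ is $\Oo$-monoidal, its
operations preserve small colimits in each variable, and the Yoneda embedding is
$\Oo$-monoidal (4.8.1.10--4.8.1.12). We view $\CC$ as a full subcategory of $\CD$.
\item[(L2)] For a map $\Po\to\Po'$ of small $\infty$-operads over $\Oo$, the restriction
functor $\Alg_{\Po'}(\CD)\to\Alg_\Po(\CD)$ has a left adjoint. Its value on $A$, at a
color $c$, is the colimit of the objects $\varphi(A_{c_1},\ldots,A_{c_k})$ over
$\Po^\otimes\times_{\Po'^\otimes}(\Po'^{\otimes,\mathrm{act}})_{/c}$ (3.1.3.5, with
3.1.1.15 and 3.1.1.16).
\item[(L3)] In $\Alg_\Po(\CD)$, equivalences are detected and sifted colimits are computed
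color by color (3.2.2.6 and 3.2.3.1).
\item[(L4)] Let $R=R'\Phi$. Suppose that $R$ and $R'$ are conservative, that their sources
have geometric realizations which they preserve, and that they have left adjoints $L$ and
$L'$. If the canonical map $L'\to\Phi L$ is an equivalence, so is $\Phi$ (4.7.3.16).
\end{enumerate}

Let $r:\Alg_{\le\beta}(\CD)\to\Alg_{<\beta}(\CD)$ be the restriction and $\ell$ its left
adjoint. We put $\Lambda A:=(\ell A)_\beta$. By (L2), it is the colimit \emph{in $\CD$} of
the above diagram on $K_\beta$.

\begin{lem}\label{latch}
Let $\CE$ be the $\infty$-category of pairs $(A,\Lambda A\to X)$, with
$A\in\Alg_{<\beta}(\CD)$ and $X\in\CD$. The functor $\Phi:\Alg_{\le\beta}(\CD)\to\CE$
which sends $B$ to $(rB,\Lambda rB\to B_\beta)$ is an equivalence.
\end{lem}

\begin{proo}
Let $R':\CE\to\Alg_{<\beta}(\CD)\times\CD$ forget the map $\Lambda A\to X$, and put
$R=R'\Phi$. By (L3), the functor $\Lambda$ preserves sifted colimits, so these are computed
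componentwise in $\CE$. Hence $R$ and $R'$ are conservative and preserve geometric
realizations. The left adjoint of $R'$ is
$L'(A,X)=(A,\Lambda A\to\Lambda A\sqcup X)$.

Since $\ns$ is strictly increasing, the only operation of $\Oo_{\le\beta}$ having $\beta$
among its inputs is the identity of $\beta$. Let $\Po\subset\Oo_{\le\beta}$ be the
suboperad made of $\Oo_{<\beta}$ and of this identity. It is the coproduct of
$\Oo_{<\beta}$ and the trivial operad \cite[2.2.3.6]{HA}, so $R$ is the restriction to
$\Po$. We compute its left adjoint $L$ by (L2). At a color $\alpha<\beta$, the identity of
$\alpha$ is final in the indexing category, so $L(A,X)_\alpha\simeq A_\alpha$. At the color
$\beta$, the indexing category is the disjoint union of $K_\beta$ and a point, so the
canonical map $\Lambda A\sqcup X\to L(A,X)_\beta$ is an equivalence. Thus $L'\to\Phi L$ is
an equivalence, and we conclude by (L4).
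\end{proo}

For $\beta=1$, the category $K_1\simeq\Oo(0)$ is contractible, and the lemma identifies
$\Alg_{\le1}(\CC)$ with the $\infty$-category $\CC_{I/}$ of pointed objects.

\begin{pro}\label{freefilinf}
Suppose that $\CC$ has colimits of shape $K_\beta$ for $2\le\beta<\kappa$. For every
pointed object $Y$, there is an algebra $W\in\Alg_{<\kappa}(\CC)$ with
$$W_1=Y,\qquad W_\beta=\Colim_{K_\beta}\ \varphi(W_{\alpha_1},\ldots,W_{\alpha_k})
\quad(\beta\ge2),$$
the colimits being taken in $\CC$. For every $B\in\Alg_{<\kappa}(\CC)$, the map
$\Map(W,B)\to\Map_{I/}(Y,B_1)$ is an equivalence.
\end{pro}

\begin{proo}
Let $A\in\Alg_{<\beta}(\CC)$ with $\beta\ge2$, and let $X$ be the colimit in $\CC$ of its
diagram on $K_\beta$. The colimit cocone gives a map $\Lambda A\to X$ in $\CD$, which
induces an equivalence $\Map(X,X')\to\Map(\Lambda A,X')$ for all $X'\in\CC$. By
Lemma~\ref{latch}, this map defines an extension $A^+\in\Alg_{\le\beta}(\CC)$ of $A$. For
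$B\in\Alg_{\le\beta}(\CC)$, the same lemma gives
$$\Map(A^+,B)\simeq\Map(A,rB)\times_{\Map(\Lambda A,B_\beta)}\Map(X,B_\beta)
\simeq\Map(A,rB).$$

We iterate this step, starting from $Y$. The restriction functors are categorical
fibrations, so the extensions can be chosen strictly compatible. For a limit ordinal
$\lambda\le\kappa$, the simplicial set $\Oo_{<\lambda}^\otimes$ is the union of the
$\Oo_{<\beta}^\otimes$, $\beta<\lambda$. Therefore $\Alg_{<\lambda}(\CC)$ is the limit, and
also the homotopy limit, of the $\Alg_{<\beta}(\CC)$. So the extensions glue, and the
mapping space at stage $\lambda$ is the limit of a tower of equivalences.
\end{proo}

\begin{thm}[Free algebra]\label{maininf}
Let $\CC$ be an $\Oo$-monoidal $\infty$-category with colimits of shape $K_\beta$, for
$2\le\beta<\kappa$, and colimits of $\kappa$-chains. Suppose that its operations preserve
colimits of $\kappa$-chains in each variable. Then
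$$\F(Y):=\Colim_{\alpha<\kappa}W_\alpha$$
is the free $\Oo$-algebra on the pointed object $Y$.

For a given $Y$, the hypothesis on the operations can be replaced by the following one:
$\varphi(\F(Y),\ldots,\F(Y))$ is the colimit of the $\varphi(W_\alpha,\ldots,W_\alpha)$ for
every operation $\varphi$.
\end{thm}

\begin{proo}
Since $\kappa$ is filtered, the first hypothesis implies the second, which we assume. We
write $F=\F(Y)$.

We first work in $\CD$. Let $\widehat F\in\Alg_\Oo(\CD)$ be the image of $W$ under the left
adjoint of the restriction along $\Oo_{<\kappa}\to\Oo$. By Proposition~\ref{freefilinf},
\begin{equation}\label{univ}
\Map_{\Alg_\Oo(\CD)}(\widehat F,M)\simeq\Map_{I/}(Y,M)\qquad\text{for }M\in\Alg_\Oo(\CC).
\end{equation}
By (L2), $\widehat F$ is a colimit over the $\infty$-category of all tuples
$(\varphi;\alpha_1,\ldots,\alpha_k)$ with $1\le\alpha_i<\kappa$. The space of maps from such
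a tuple to $(id;\alpha)$ is contractible if $\alpha_1\ns\cdots\ns\alpha_k\le\alpha$, and
empty otherwise. The ordinals $\alpha$ which satisfy this inequality form a non-empty totally
ordered set. So the chain of the $(id;\alpha)$ is cofinal \cite[4.1.3.1]{HTT}, and
$\widehat F$ is the colimit of the $W_\alpha$ in $\CD$.

It remains to transfer the algebra structure along the canonical map $u:\widehat F\to F$. By
(L1), $\varphi(\widehat F,\ldots,\widehat F)$ is the colimit in $\CD$ of the
$\varphi(W_\alpha,\ldots,W_\alpha)$. So the hypothesis says that $\varphi(u,\ldots,u)$
induces an equivalence on $\Map(-,X)$ for all $X\in\CC$. Over a given morphism of
$\Oo^\otimes$, a mapping space of $\CD^\otimes$ is a product of spaces of the form
$\Map(\varphi(\cdots),X)$. Hence the morphism
$$(u,\ldots,u):(\widehat F,\ldots,\widehat F)\to(F,\ldots,F)$$
of $\CD^\otimes$ induces an equivalence on maps into any object of $\CC^\otimes$.

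Let $\CD'\subset\CD^\otimes$ be the full replete subcategory spanned by $\CC^\otimes$ and the
tuples $(\widehat F,\ldots,\widehat F)$. We have shown that the inclusion
$\CC^\otimes\to\CD'$ has a left adjoint \cite[5.2.7.8]{HTT} whose unit lies over equivalences
of $\Oo^\otimes$. It is therefore a left adjoint relative to $\Oo^\otimes$
\cite[7.3.2.1]{HA}, and it induces an adjunction between the $\infty$-categories of sections
over $\Oo^\otimes$. It sends the section $\widehat F$ to a section of $\CC^\otimes$ with values
$(F,\ldots,F)$. The image of an inert morphism has components $g:F\to F$ with $gu\simeq u$.
These are equivalences by the universal property of $u$, so this section is an $\Oo$-algebra.
By adjunction, $\Map(F,M)\simeq\Map(\widehat F,M)$ for $M\in\Alg_\Oo(\CC)$, and we conclude by
\eqref{univ}.
\end{proo}

\begin{cor}\label{corinf}
Let $\CC$ be a monoidal $\infty$-category with pushouts and sequential colimits, whose product
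preserves sequential colimits. Then the free associative algebra on a pointed object $Y$ exists
and is $\Colim_nW_n$, where $W_n$ is a finite colimit of products of $W_1,\ldots,W_{n-1}$.
\end{cor}

\begin{proo}
For the associative operad, $K_n$ is equivalent to the following ordinary category. The objects
are the words $(p_1,\ldots,p_k)$ with $1\le p_i<n$ and $\sum p_i\le n$. A morphism to
$(q_1,\ldots,q_l)$ is an order-preserving map $f:\{1,\ldots,k\}\to\{1,\ldots,l\}$ with
$\sum_{f(i)=j}p_i\le q_j$ for all $j$. A morphism other than an identity either increases the
sum, or preserves it and decreases the length. So the nerve is a finite simplicial set. The empty
word is initial and is sent to $I$. A colimit of shape $K_n$ is therefore a finite colimit in
$\CC_{I/}$, which has an initial object and pushouts, hence all finite colimits
\cite[4.4.2.4]{HTT}.
\end{proo}

\section{Counterexamples}

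In this section, we show that the previous theorems cannot be improved in several natural
directions. All the examples are abelian categories whose unit is $0$, so that $V_+=V$.

\subsection{Twisted products}

Let $(\CC,\bx,0)$ be a monoidal category whose unit is a zero object. Let $\CB$ be an abelian
category and $G:\CC\to\CB$ any functor with $G(0)=0$. Each factor of $x_1\bx\cdots\bx x_n$ is a
retract of it, and the composite from one factor to another one is zero. This gives a natural
splitting
\begin{equation}\label{split}
G(x_1\bx\cdots\bx x_n)=G(x_1)\oplus\cdots\oplus G(x_n)\oplus G(x_1|\cdots|x_n),
\end{equation}
similar to the one which defines the cross-effects of Eilenberg and Mac Lane. The last summand is
both the kernel of the projections and the cokernel of the inclusions. Applying \eqref{split}
twice, we get
\begin{equation}\label{assoc}
G(x|y)\oplus G(x\bx y|z)\cong G(x|y|z)\cong G(y|z)\oplus G(x|y\bx z).
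\end{equation}
For a monoid $(x,m)$, we denote by $\partial:G(x|x|x)\to G(x|x)$ the difference of the two maps
$(id,G(m|1))$ and $(id,G(1|m))$ defined through \eqref{assoc}.

\begin{lem}\label{twist}
The formula
$$(x,b)\bx(y,b'):=\big(x\bx y,\ b\oplus b'\oplus G(x|y)\big)$$
defines a monoidal structure on $\CC\times\CB$, said to be \emph{twisted by $G$}.
\begin{enumerate}
\item The functor $x\mapsto(x,G(x))$ is strong monoidal.
\item A monoid structure on $(x,b)$ is a monoid structure on $x$ together with a map
$\phi:G(x|x)\to b$ such that $\phi\partial=0$.
\item If $x$ is the free monoid on $v$, then $(x,\coker\partial)$ is the free monoid on $(v,0)$.
\end{enumerate}
\end{lem}

\begin{proo}
The unit is $(0,0)$, since $G(x|0)=G(0|x)=0$. The associator is that of $\CC$ on the first
component. On the second one, it is the identity on $b,b',b''$ and \eqref{assoc} on the other
summands. The maps in the pentagon and the triangle are the identity on the summands $b_i$, and
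are independent of the $b_i$ on the others. So we can check these axioms for $b_i=G(x_i)$. In this
case, \eqref{split} identifies them with the images of the axioms of $\CC$ under
$x\mapsto(x,G(x))$. This also proves (1).

The unit axioms force the second component of a multiplication on $(x,b)$ to be $(id,id,\phi)$.
Associativity is automatic on the three copies of $b$, and reads $\phi\partial=0$ on $G(x|x|x)$.
This proves (2).

A morphism of monoids $(x,b)\to(x',b')$ is a pair $(f,g)$, where $f$ is a morphism of monoids and
$g\phi=\phi'G(f|f)$. The map $\phi'G(f|f)$ vanishes on the image of $\partial$. So, when $\phi$ is
the cokernel of $\partial$, there is exactly one $g$ for each $f$. This proves (3).
\end{proo}

Let $\Vect$ be the category of $\mathbb F_2$-vector spaces, with the direct sum as product. Each
space $a$ is a monoid in a unique way, by addition, and it is the free monoid on itself. Consider
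the functor
$$T:\Vect\to\Ab,\qquad T(a):=\ZZ[a]/\ZZ[0],$$
where $\ZZ[a]$ is the free abelian group on the set $a$. It preserves filtered colimits, reflexive
coequalizers and epimorphisms. The group $T(a|a')\cong T(a)\otimes T(a')$ is free on the symbols
$[u|v]$ with $u,v\ne0$. We put $[u|v]=0$ if $u$ or $v$ is zero. We denote by $Q(a)$ the cokernel of
$\partial:T(a|a|a)\to T(a|a)$.

\begin{lem}\label{schur}
The torsion subgroup of $Q(a)$ is the exterior square $\bigwedge^2a$.
\end{lem}

\begin{proo}
The first isomorphism of \eqref{assoc} sends the class of $(u,v,w)$ to $([u|v],[(u,v)|w])$, and the
second one sends it to $([v|w],[u|(v,w)])$. So
$$\partial(u,v,w)=[u|v]+[u+v|w]-[v|w]-[u|v+w].$$
Up to sign, this is the differential $C_3\to C_2$ of the normalized bar complex of the group $a$.
Hence there is an exact sequence $0\to H_2(a;\ZZ)\to Q(a)\to C_1$. The group $C_1$ is free, and
$H_2(a;\ZZ)\cong\bigwedge^2a$ \cite[Theorem V.6.4]{Brown} is killed by $2$.
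\end{proo}

\subsection{The recursion cannot be shortened}

\begin{dei}[Depth]
Let $V$ be an object of a cocomplete monoidal category, and put $\CD_0=\{I,V\}$. For an ordinal
$\alpha>0$, close $\bigcup_{\beta<\alpha}\CD_\beta$ under $\bx$ and small coproducts, and then close
the result under small colimits. Call this class $\CD_\alpha$. The \emph{depth} of an object over $V$
is the least $\alpha$ such that it belongs to $\CD_\alpha$.
\end{dei}

The sum of the tensor powers, Dubuc's colimit and the colimits of Vallette and Lack all have depth at
most $1$. For $Y=V_+$, the object $W_\alpha$ has depth at most $\alpha$, so the free monoid of
Theorem~\ref{maininf} has depth at most $\kappa$.

\begin{thm}\label{depth}
$\ $
\begin{enumerate}
\item For every infinite regular cardinal $\kappa$, there are a monoidal structure on the category of
$\kappa$-graded abelian groups, which preserves $\kappa$-filtered colimits, and an object $V$ whose
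free monoid has depth exactly $\kappa$ over $V$.
\item There is a locally small, complete and cocomplete monoidal abelian category in which some object
has no free monoid.
\end{enumerate}
\end{thm}

\begin{proo}
Let $\CA_\alpha$ be the category of families $x=(x_\gamma)_{\gamma<\alpha}$ of abelian groups. We write
$b[2]$ for the kernel of $2$ on a group $b$, and we define the additive functor
$U_\alpha:\CA_\alpha\to\Vect$ by
$$U_\alpha(x):=\Colim_{\beta<\alpha}\ \prod_{\beta\le\gamma<\alpha}x_\gamma[2].$$
Thus $U_0=0$ and $U_{\alpha+1}(x)=x_\alpha[2]$. We construct by induction compatible monoidal structures
on the $\CA_\alpha$, with
\begin{equation}\label{prod}
(x\bx y)_\gamma=x_\gamma\oplus y_\gamma\oplus\big(TU_\gamma(x)\otimes TU_\gamma(y)\big).
\end{equation}
At a limit ordinal, the structure is defined degree by degree. Suppose that it is defined on
$\CA_\alpha$. The last summand of \eqref{prod} is torsion free, so the canonical map
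$U_\alpha(x)\oplus U_\alpha(y)\to U_\alpha(x\bx y)$ is an isomorphism. We give
$\CA_{\alpha+1}=\CA_\alpha\times\Ab$ the structure twisted by $TU_\alpha$, and \eqref{prod} holds for
$\gamma=\alpha$.

Let $V$ be $(\ZZ/2)^3$ placed in degree $0$. The multiplication of a monoid $x$ induces the addition on
$U_\alpha(x)$, by the unit axioms. So the map $\partial$ of $TU_\alpha$ at $x$ is the map $\partial$ of
$T$ at $U_\alpha(x)$. At a limit ordinal, monoids and their morphisms are compatible families of
truncations. Hence, by Lemma~\ref{twist}, the free monoid $M$ on $V$ exists in each $\CA_\alpha$ and is
given by
$$M_0=(\ZZ/2)^3,\qquad M_\gamma=Q(U_\gamma(M))\quad(\gamma>0).$$
If $\dim M_\beta[2]\ge3$ for all $\beta<\gamma$, then $\dim U_\gamma(M)\ge3$. By Lemma~\ref{schur},
$M_\gamma[2]=\bigwedge^2U_\gamma(M)$ has dimension at least $3$ too. So \emph{$M_\gamma$ is non-zero for
every $\gamma$}.

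(1) For $\gamma<\kappa$, the functor $U_\gamma$ preserves $\kappa$-filtered colimits, and so does the
product of $\CA_\kappa$. We claim that the objects of $\CD_\alpha$ vanish in degrees $>\alpha$. This is
clear for $\alpha=0$. For $\alpha>0$, consider the objects $x$ which vanish in degrees $>\alpha$ and such
that $x_\alpha$ is torsion free. They satisfy $U_\gamma(x)=0$ for $\gamma>\alpha$, so by \eqref{prod} they
are stable under $\bx$. They are stable under coproducts, and they include $\bigcup_{\beta<\alpha}\CD_\beta$
by induction. Their iterated colimits vanish in degrees $>\alpha$, which proves the claim. Hence $M$ lies
in no $\CD_\alpha$ with $\alpha<\kappa$. It lies in $\CD_\kappa$ by Theorem~\ref{maininf}.

(2) Take the category of families indexed by all the ordinals and vanishing from some degree on. It is
stable under \eqref{prod}, and it is abelian, locally small, complete and cocomplete. On monoids, the
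truncation to $\CA_\alpha$ has a right adjoint, the extension by zero. So a free monoid on $V$ would
truncate to the free monoid of $\CA_\alpha$ for every $\alpha$. It would be non-zero in every degree, which
is impossible.
\end{proo}

The case $\kappa=\omega$ shows that no formula of finite depth holds under the hypotheses of
Theorem~\ref{main}. The case $\kappa=\omega_1$ shows that Theorem~\ref{main} is false without its hypothesis
on sequential colimits.

\subsection{The formula of Vallette and Lack}

The previous products do not preserve epimorphisms. The formula of Theorem~\ref{VL} also fails for products
which are much closer to its hypotheses.

\begin{thm}\label{mild}
There is a monoidal structure $\bx$ on $\Vect\times\Ab\times\Vect$ with the following properties.
\begin{enumerate}
\item The product preserves filtered colimits and epimorphisms, and the functors $-\bx A$ preserve reflexive
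coequalizers.
\item For some object $V$, neither $\Colim_n\widetilde V_n$ nor $\Colim_nZ_n$ is isomorphic to the underlying
object of the free monoid on $V$.
\end{enumerate}
\end{thm}

\begin{proo}
Twist $\Vect\times\Ab$ by $T$, and then $(\Vect\times\Ab)\times\Vect$ by $G(a,b):=a\otimes_\ZZ b$. Denote the
resulting product by $*$. We have
$$G\big((a,b)|(a',b')\big)=(a\otimes b')\oplus(a'\otimes b)\oplus\big((a\oplus a')\otimes T(a|a')\big).$$
So $*$ preserves filtered colimits and reflexive coequalizers.

Let $tb$ be the torsion subgroup of $b$. Since $b/tb$ is flat, $a\otimes tb'$ is a subspace of $a\otimes b'$.
We define $(a,b,c)\bx(a',b',c')$ as the quotient of $(a,b,c)*(a',b',c')$ by this subspace of the third
component. As $T(a|a')$ is torsion free, both bracketings of a triple $\bx$-product are the quotient of the
triple $*$-product by $\bigoplus_{i<j}a_i\otimes tb_j$. So the associator descends to $\bx$. The axioms descend
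too, because the quotient maps are surjective. The only change from $*$ is that $a\otimes b'$ becomes
$a\otimes(b'/tb')$, and (1) follows.

Let $a=\mathbb F_2^2$ and $V=(a,0,0)$. By Lemma~\ref{twist}, the free $*$-monoid on $V$ is $(x,C)$, where
$x=(a,Q(a))$ and where $C$ is the cokernel of $\partial:G(x|x|x)\to G(x|x)$. The space $C$ is finite
dimensional. The products $*$ and $\bx$ agree on the objects with torsion free second component. These objects
include $V$ and are stable under sums and products. So $\widetilde V_n$ and $Z_n$ are the same for $*$ and for
$\bx$. By Theorem~\ref{VL} applied to $*$, both colimits in (2) are $(x,C)$.

The $\bx$-monoids form the full subcategory of the $*$-monoids $(a',b',c')$ whose map $\phi$ vanishes on
$a'\otimes tb'$. Since group morphisms preserve torsion, the free $\bx$-monoid on $V$ is $(x,C/N)$, where $N$ is
the image of $a\otimes tQ(a)$ in $C$. By Lemma~\ref{twist}(1), $(x,G(x))$ is a $*$-monoid. Its map $\phi$ factors
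through $C$, and is the identity on the summand $a\otimes Q(a)$. So this summand embeds in $C$, and
$N\cong a\otimes\bigwedge^2a\ne0$ by Lemma~\ref{schur}. Thus $\dim C/N<\dim C$.
\end{proo}

\subsection{A conjecture of Lack}

An \emph{action} of a pointed object $Y$ on $A$ is a map $\rho:Y\bx A\to A$ with $\rho(y\bx A)=id$. The free
monoid on $Y$ is \emph{algebraically free} when the restriction functor from its modules to the actions of $Y$ is
an isomorphism of categories \cite{Kelly}. In the last section of \cite{Lack}, Lack conjectures that the
hypotheses of Theorem~\ref{VL} do not imply this property.

\begin{pro}
The category $\Vect\times\Ab$, twisted by $T$, satisfies the hypotheses of Theorem~\ref{VL}, and the free monoid
on $Y=(\mathbb F_2,0)$ is not algebraically free.
\end{pro}

\begin{proo}
The first claim follows from the properties of $T$. Put $a=\mathbb F_2$ and $A=(a,\ZZ)$. Then
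$Y\bx A=(a\oplus a,\ \ZZ\oplus T(a|a))$. Let $\rho$ be the second projection on the first component and
$(id,\psi)$ on the second one, where $\psi[1|1]=1$. This is an action.

Suppose that it extends to a module structure over the free monoid $(a,Q(a))$. The second component of this
structure is a map $(\chi,id,\psi):Q(a)\oplus\ZZ\oplus T(a|a)\to\ZZ$. On $T(a|a|a)$, associativity reads
$$\chi[u|v]+\psi[u+v|w]=\psi[v|w]+\psi[u|w].$$
Taking $w=0$ gives $\chi=0$. Taking $u=v=w=1$ then gives $0=2$, a contradiction.
\end{proo}

\section{Applications}

In this section, we apply Theorem~\ref{main} to two products which preserve reflexive coequalizers on neither
side, so that the constructions of Kelly, Vallette and Lack are outside their range of proven validity.

\subsection{Free properad with divided symmetries}

Let $k$ be a field. We consider $\Sy$-bimodules $\Po$ over $k$ such that $\Po(m,n)=0$ when $m=0$ or $n=0$. A
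\emph{graph} is a connected directed graph without directed cycles, with labelled global inputs and outputs, in
which each vertex has at least one input and one output. We allow the trivial graph, which is an edge with no
vertex. For a graph $g$ and an $\Sy$-bimodule $V$, let $V(g)$ be the tensor product of the spaces
$V(Out(\nu),In(\nu))$ over the vertices $\nu$. The finite group $\Aut(g)$ acts on it.

\begin{dei}[Product $\bx^{\Sy}$]
We put $\Qo\bx^\Sy\Po:=\bigoplus_g(\Qo,\Po)(g)^{\Aut(g)}$. The sum runs over the isomorphism classes of graphs with
two levels, and $(\Qo,\Po)(g)$ is the tensor product with $\Po$ on the level of the inputs and $\Qo$ on the level of
the outputs.
\end{dei}

This is the properadic product with invariants in place of coinvariants, used for coproperads in \cite{MV}. Over a
field, tensor products commute with direct sums and with invariants under finite groups. So an $r$-fold product is
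given by the same formula with $r$ levels, whatever the bracketing. This defines a monoidal structure, which preserves
filtered colimits. Following the terminology of B. Fresse \cite{Fresse}, we call its monoids \emph{properads with
divided symmetries}.

Suppose that $k$ has characteristic $p>0$. If $\Qo$ is concentrated in arity $(1,p)$ and $\Po$ in arity $(p,1)$, then
$(\Qo\bx^\Sy\Po)(1,1)=(\Qo(1,p)\otimes\Po(p,1))^{\Sy_p}$. The surjection $k[\Sy_p]\to k$ is zero on invariants. So the
product preserves epimorphisms on neither side. By \cite[Proposition 1]{V}, it preserves reflexive coequalizers on
neither side.

The \emph{height} of a set of vertices is the largest number of its elements on a directed path.

\begin{thm}
The free properad with divided symmetries on $V$ is
$$\F(V_+)=\bigoplus_gV(g)^{\Aut(g)},$$
where $g$ runs over the isomorphism classes of graphs. The object $W_n$ is the sum over the graphs of height at most
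$n$.
\end{thm}

\begin{proo}
Let $S_{p_1,\ldots,p_r}(g)$ be the set of ordered partitions $(D_1,\ldots,D_r)$ of the vertices of $g$, with possibly
empty parts, such that $D_i$ has height at most $p_i$ and no edge goes from $D_i$ to $D_j$ for $i<j$. Put
$$\Gamma_{p_1,\ldots,p_r}:=\bigoplus_g\big(V(g)\otimes k[S_{p_1,\ldots,p_r}(g)]\big)^{\Aut(g)}.$$
Then $\Gamma_0=I$, $\Gamma_1=V_+$, and $\Gamma_n$ is the sum over the graphs of height at most $n$.

A graph with such a partition is the same thing as a graph with $r$ levels whose vertices on level $i$ are filled with
graphs of height at most $p_i$. These are the connected components of $D_i$, and a trivial graph for each edge which
crosses the level. This correspondence is an equivalence of groupoids, so
$\Gamma_{p_1}\bx^\Sy\cdots\bx^\Sy\Gamma_{p_r}\cong\Gamma_{p_1,\ldots,p_r}$. Let $\iota$ and $\mu_{p,q}$ be induced by the
maps $S_{n-1}\to S_n$ and $S_{p,q}\to S_{p+q}$. They are sums over the fibers of these maps, and a tensor product of such
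sums is the sum over the product of the fibers. So $\iota$ and $\mu$, applied to one factor or to two adjacent factors of
a product, are induced by raising a bound $p_i$ and by merging two adjacent parts. In particular, $\Gamma$ is a filtered
monoid.

We prove by induction that $W_n\to\Gamma_n$ is an isomorphism. The presentation of $W_n$ is a direct sum over $g$. Its
summand at $g$ is obtained by applying $(V(g)\otimes-)^{\Aut(g)}$ to a map $d:k[E]\to k[X]$, where
$$X=S_{n-1}(g)\sqcup\coprod_{p+q=n}S_{p,q}(g),$$
and where each element of $E$ is a relation joining two elements of $X$, which $d$ sends to their difference. If $g$ has
height greater than $n$, then $X$ is empty. Otherwise, it is enough to find an invariant element $s_0\in X$ and an
equivariant choice of a path of relations from each $s\in X$ to $s_0$. Indeed, this gives an equivariant map
$h:k[X]\to k[E]$ with $dh(s)=s-s_0$. The sequence $k[E]\to k[X]\to k\to0$ then remains exact under any additive functor on
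$\Aut(g)$-modules.

Let $n=2$. If $g$ has height $2$, then $X$ is a point, since $g$ is connected. Otherwise $g$ has at most one vertex and no
non-trivial automorphism, and $(\mathrm{Nat}_2)$ joins each element of $S_{1,1}(g)$ to the element of $S_1(g)$.

Let $n\ge3$. We write $[q;D]$ for $(D_1,D)\in S_{n-q,q}(g)$. Let $B$ be the set of minimal vertices of $g$, that is, those
which receive no edge from another vertex. We take $s_0=[1;B]$ and use three moves.
\begin{enumerate}
\item For $q\ge2$, the partition $(D_1,D\setminus B,D\cap B)\in S_{n-q,q-1,1}(g)$ joins $[q;D]$ to $[1;D\cap B]$.
\item Given $[1;D]$, let $B'$ be the set of minimal vertices of $D_1$. The partition
$(D_1\setminus B',B',D)\in S_{n-2,1,1}(g)$ joins $[1;D]$ to $[2;D\cup B']$. Since $D\cup B'$ contains $B$, the first move
joins the latter to $s_0$.
\item The element of $S_{n-1}(g)$, if there is one, is joined to $[1;\emptyset]$ by $(\mathrm{Nat}_n)$.
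\end{enumerate}
These moves involve no choice, so they give equivariant paths. Hence $W_n\cong\Gamma_n$, and Theorem~\ref{main} concludes
the proof.
\end{proo}

\subsection{Free internal category}

Let $\CE$ be a locally finitely presentable category and $X$ an object of $\CE$. The spans from $X$ to $X$ form a cocomplete
monoidal category under pullback, whose monoids are the categories internal to $\CE$ with object of objects $X$. Pullbacks
commute with filtered colimits in $\CE$. So Theorem~\ref{main} constructs the free internal category on any internal graph.

Lack obtained this under the further hypothesis that pullbacks preserve reflexive coequalizers \cite[Section 5]{Lack}. That
hypothesis fails for $\CE=\mathrm{Cat}$, where the monoids are double categories. Indeed, let $X=[2]$, and view each category
over $X$ as a span with equal legs. The two generating arrows give a regular epimorphism $[1]\sqcup[1]\to[2]$, which is a
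reflexive coequalizer. Its product, on either side, with the arrow $[1]\to[2]$ from $0$ to $2$ is the inclusion of the two
objects of $[1]$. This is not a regular epimorphism.

\end{document}
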